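# Exact period law for delayed feedback control of autonomous systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback with a delay $\tau$ that misses the period $T$ of the target orbit induces an orbit with another period $\Theta$. The known relation between these quantities is of first order in $\tau-T$. For analytic systems we replace it by an exact law and derive a formula which yields $T$ from $m$ observed periods. At a single delay its error is $O(|\tau-T|^m)$, and it is exponentially small for suitable $m$. If the delay is retuned, the exponent becomes $2^{m-1}$. We prove that both exponents are optimal, even for methods which use the complete observed orbits. At a fixed ratio $\tau/\Theta$ the period can be recovered to any accuracy at finite mismatch. The Taylor series in $\tau-T$, in contrast, can diverge.

---

Delayed feedback control [1] and its extended version [2] leave a periodic orbit unchanged only if the delay matches its period. In an autonomous system that period is usually unknown. Just, Reckwerth, Möckel, Reibold, and Benner [3] showed that the period observed under a mismatched delay obeys

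$$\Theta=T+\frac{K}{K-\kappa}(\tau-T)+O\big((\tau-T)^2\big),\tag{1}$$

where $K$ is the gain and $\kappa$ is a constant of the system. Two measurements therefore give $T$ with a quadratic error. Novičenko and Pyragas [4] carried eq. (1) over to extended control with several channels. It underlies the corrected odd-number limitation [5] and the analysis of adaptive delay tuning [6]. To our knowledge the general theory has remained at first order.

Here we obtain the relation to all orders and determine how much a given number of measurements can reveal about $T$. We build on the fact that a periodic solution feels the delay only modulo its period [7]. Smooth dependence of periodic solutions on delays is known in related settings [8], and Fourier truncation has been used to establish regularity [9]. What we need in addition are bounds on all derivatives, in variables which absorb the gain and can be measured.

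*Theoretical approach* – Consider

$$\dot x=F(x,v),\qquad v(t)=K\sum_{j\ge1}G_j\big(g[x(t)]-g[x(t-j\tau)]\big).\tag{2}$$

The state $x$, the output $g$, and the force $v$ are finite-dimensional vectors, and the real matrices $G_j$ decay exponentially in $j$. The scheme of [3] has $G_1=1$ and no further terms. Extended control has $G_j=(1-R)R^{j-1}$.

Let the free system, $v=0$, have an orbit $x(t)=\xi(t/T)$ of minimal period $T$, whose Floquet multiplier 1 is algebraically simple. We assume that $F$ and $g$ are real analytic near this orbit. The letters $c,C$ denote positive constants which may change from line to line. Put

$$\nu=\frac1\Theta,\qquad \epsilon=\frac\tau T-1,\qquad \sigma=\frac\tau\Theta-1,\qquad w=K\sigma .\tag{3}$$

The mismatch $\epsilon$ is unknown, but the lag $\sigma$ and the product $w$ are observable. A periodic solution $x(t)=\eta(\nu t)$ of eq. (2) satisfies

$$\nu\eta'=F\big(\eta,\,w\Delta_\sigma g[\eta]\big),\qquad \eta(s+1)=\eta(s).\tag{4}$$

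Here $\Delta_\sigma$ multiplies the $k$th Fourier coefficient by $Q(k\sigma)/\sigma$, where $Q(z)=\sum_jG_j(1-e^{-2\pi ijz})$. At $\sigma=0$ we take the limit $\Delta_0=(\sum_j jG_j)\,d/ds$. Since $Q(0)=0$ and $Q'$ is bounded on a strip, there are $M,b>0$ with

$$|Q(k\sigma)/\sigma|\le M|k|\qquad\text{whenever }|k\operatorname{Im}\sigma|\le b.\tag{5}$$

We treat $w$ and $\sigma$ as independent parameters.

**Theorem 1.** *There is $w_0>0$ such that, for real $|w|\le w_0$ and every real $\sigma$, eq. (4) has exactly one solution near $(\xi,1/T)$, up to a shift of $s$. Its period obeys*

$$\frac T\Theta=1+w\,H(w,\sigma).\tag{6}$$

*The function $H$ extends holomorphically to $|w|\le2w_0$, with a bound independent of real $\sigma$. For $|w|\le w_0$ and all $j,l\ge0$,*

$$|\partial_w^j\partial_\sigma^lH|\le C^{1+j+l}\,j!\,(l!)^2.\tag{7}$$

The orbits induced at given $K$ and $\tau$ thus correspond to the roots $\sigma$ of the scalar equation

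$$1+\sigma=(1+\epsilon)\,[1+K\sigma H(K\sigma,\sigma)].\tag{8}$$

Write $H=h_0+h_1w+h_2\sigma+\dots$ For $h_0K\ne1$, eq. (8) has a unique small root, and

$$\frac\Theta T=1-\frac{h_0K}{1-h_0K}\,\epsilon-\frac{K(h_1K+h_2)}{(1-h_0K)^3}\,\epsilon^2+O(\epsilon^3).\tag{9}$$

The linear term reproduces eq. (1) with $\kappa=1/h_0$. At order $l$, at most $l$ new constants fix the whole dependence on $K$.

Equation (8) remains valid at the pole $K=\kappa$ of eq. (1), where it gives $\epsilon=-\kappa(h_1\kappa+h_2)\sigma^2+O(\sigma^3)$. If this coefficient is nonzero, two induced orbits exist on one side of $\tau=T$, with $|\Theta-T|$ of order $|\epsilon|^{1/2}$. This unfolds the transcritical bifurcation familiar from the Hopf normal form [10].

*Proof.* Let $A_\rho$ and $B_\rho$ be the Banach algebras of complex 1-periodic functions with the norms

$$\sum_k|f_k|e^{\rho|k|}\qquad\text{and}\qquad\sum_k(1+|k|)|f_k|e^{\rho|k|},$$

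applied componentwise to vectors. The orbit $\xi$ is analytic on a strip. Expand $F(\xi(s)+y,v)$ and $g[\xi(s)+y]$ in powers of $(y,v)$. By Cauchy's estimate, the coefficients of degree $n$ are bounded by $C^{n+1}$ on a fixed strip, and hence in $B_{\rho_0}$ for some $\rho_0>0$. For $\rho\in\{0,\rho_0\}$, the two expansions therefore define bounded holomorphic maps on small balls of $A_\rho$ and $B_\rho$, respectively.

Set $\eta=\xi+y$ and $\nu=1/T+\mu$. A small shift of $s$ achieves $\int_0^1\xi'\cdot y\,ds=0$. Let $Z_\rho\subset B_\rho\times\mathbb C$ be the space of pairs $X=(y,\mu)$ with this constraint. Nearness in the theorem refers to the norm of $Z_0$, which is dominated by the $C^2$ norm. Define $L:Z_\rho\to A_\rho$ by

$$LX=y'/T-D_1F(\xi,0)y+\mu\xi',$$

where $D_1$ is the derivative in the first argument.

The map $y\mapsto y'/T+y$ is an isomorphism $B_\rho\to A_\rho$, and the inclusion $B_\rho\subset A_\rho$ is compact. We have added one unknown and one constraint, so $L$ is Fredholm of index zero. If $LX=0$, then $y+\mu Ts\,\xi'$ solves the variational equation of the free system. The monodromy matrix thus maps $y(0)$ to $y(0)+\mu T\xi'(0)$. Algebraic simplicity forces $\mu=0$ and $y\propto\xi'$, and the constraint gives $y=0$. Hence $L$ is invertible.

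Replace $\Delta_\sigma$ by any Fourier multiplier $\Delta$ bounded by $M|k|$. Equation (4) becomes $X=\Phi(X)$, with

$$\Phi(X)=L^{-1}\big\{F(\xi+y,w\Delta g[\xi+y])-F(\xi,0)-D_1F(\xi,0)y-\mu y'\big\}.$$

Since $\Delta:B_\rho\to A_\rho$ has norm at most $M$,

$$\|\Phi(0)\|\le C|w|,\qquad \|D\Phi(X)\|\le C(\|X\|+|w|),$$

uniformly in $\Delta$. Choose a small radius and then a small $w_0$. For complex $|w|\le2w_0$, the map $\Phi$ sends the ball of that radius into itself and has Lipschitz constant $1/2$, both in $Z_0$ and in $Z_{\rho_0}$. The two fixed points coincide, and

$$\|X\|_{Z_{\rho_0}}\le C|w|.\tag{10}$$

As a uniform limit of iterates, $X$ is holomorphic in $w$ and in any parameter on which $\Delta$ depends holomorphically. It is real for real data. By eq. (5), this proves everything except eq. (7).

For complex $\sigma$ the operator $\Delta_\sigma$ need not be bounded. We therefore truncate it to the modes $|k|\le N$ and call the resulting map $\Phi_N$. By eq. (5), its fixed point $X_N=(y_N,\mu_N)$ is holomorphic for $|w|\le2w_0$ and $|\operatorname{Im}\sigma|<b/N$. Also $X_0=0$.

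The maps $\Phi_N$ and $\Phi_{N-1}$ differ only through the modes $\pm N$ of $g[\xi+y]$, and $g[\xi+y_{N-1}]$ is uniformly bounded in $B_{\rho_0}$. The contraction property gives

$$\|X_N-X_{N-1}\|_{Z_0}\le2\|\Phi_N(X_{N-1})-\Phi_{N-1}(X_{N-1})\|_{Z_0}\le C|w|e^{-\rho_0N}.$$

For real $\sigma$, the same comparison with the untruncated map shows $X_N\to X$ in $Z_0$. Thus

$$H=\sum_{N\ge1}T\,\frac{\mu_N-\mu_{N-1}}{w},$$

and the $N$th term is holomorphic and bounded by $Ce^{-\rho_0N}$ on its strip. Cauchy's estimate yields

$$|\partial_w^j\partial_\sigma^lH|\le C\,j!\,w_0^{-j}\,l!\,b^{-l}\sum_{N\ge1}N^le^{-\rho_0N}.$$

The last sum is at most $C^{l+1}l!$, which proves eq. (7). ∎

*Determination of the period* – Equation (6) gives $\Theta=T$ on the entire line $w=0$, whatever the value of $\sigma$. One can therefore extrapolate to this line without moving the delay towards $T$. As in [3], the induced orbits have to be observable at the settings used.

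Suppose that $m$ settings $(K_i,\tau_i)$ produce periods $\Theta_i$, with distinct values $w_i=K_i(\tau_i/\Theta_i-1)$. Define

$$\hat\nu_m=\sum_{i=1}^m\frac1{\Theta_i}\prod_{j\ne i}\frac{w_j}{w_j-w_i}.\tag{11}$$

No property of the system enters this formula. For $m=2$ it is the two-point rule of [3], since eq. (1) without its remainder reads $T/\Theta=1+w/\kappa$.

**Theorem 2.** *(a) Let the data share a delay, or share a gain $K\neq0$. If all $|w_i|$ and $|\epsilon_i|$ are below a fixed threshold, then*

$$|\hat\nu_m-1/T|\le C^m\,m!\prod_{i=1}^m|w_i|.\tag{12}$$

*(b) If the data share a lag $\sigma$ and $|w_i|\le w_0$, then*

$$|\hat\nu_m-1/T|\le C\prod_{i=1}^m\frac{|w_i|}{w_0}.\tag{13}$$

*The threshold and the constants are independent of $m$ and of the spacing of the data.*

*Proof.* (a) Call a function Gevrey-2 if its derivatives of order $n$ are locally bounded by $C^{n+1}(n!)^2$. The implicit function theorem holds in this class: a Gevrey-2 equation with invertible Jacobian has a Gevrey-2 solution [11].

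Apply this to $T\nu=1+wH(w,\tau\nu-1)$ at $(w,\tau,\nu)=(0,T,1/T)$, where the Jacobian in $\nu$ equals $T$. At a common delay, the data then lie on a graph $\nu=f(w)$ with $f(0)=1/T$ and $|f^{(m)}|\le C^m(m!)^2$, uniformly for $\tau$ near $T$. At a common gain, eq. (7) gives the same properties for $f(w)=[1+wH(w,w/K)]/T$.

In either case eq. (11) is the interpolation polynomial of $f$, evaluated at zero. Its error is at most $\sup|f^{(m)}|\prod|w_i|/m!$, which proves eq. (12).

(b) Now $f(w)=[1+wH(w,\sigma)]/T$ is holomorphic and bounded for $|w|\le2w_0$. Hence $|f^{(m)}|\le C\,m!\,w_0^{-m}$ on $[-w_0,w_0]$, and the same error formula applies. ∎

Let the gains lie in a compact interval $I$ which contains neither $0$ nor $\kappa$. Equation (8) gives

$$c|\epsilon|\le|w|\le C|\epsilon|\tag{14}$$

for small mismatch. Theorem 2 then has three consequences.

First, $m$ gains at **one delay** $\tau\ne T$ give

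$$|\hat\nu_m-1/T|\le m!\,(C|\epsilon|)^m.\tag{15}$$

Distinct gains give distinct $w_i$ here, because $w$ determines $\sigma=\tau f(w)-1\neq0$, and hence $K$. For $m=\lfloor1/(eC|\epsilon|)\rfloor$ the bound is at most $e^{-m}$. Thus a single wrong delay determines $T$ up to $O(e^{-c/|\tau-T|})$, compared with $O((\tau-T)^2)$ from eq. (1).

Second, one may keep the gain fixed and set $\tau_{i+1}=1/\hat\nu_i$. This is the classical method of inverse interpolation [12]. Equations (12) and (14) give $|\epsilon_{i+1}|\le C_i\prod_{j\le i}|\epsilon_j|$, so

$$|\hat\nu_m-1/T|=O\big(|\epsilon_1|^{2^{m-1}}\big).\tag{16}$$

The data remain distinct unless $T$ is hit exactly. Indeed $\tau_2=\Theta_1\ne\tau_1$, and each later mismatch is smaller than all its predecessors.

Third, one may adjust the delay at each gain so that the observed ratio $\tau/\Theta$ stays fixed. If $|w_i|\le w_0/2$, the error tends to zero geometrically in $m$, although the control remains invasive. In this protocol the smallness assumptions can be removed.

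**Theorem 3.** *Fix any real $\sigma$. Suppose that $(\xi,1/T)$ extends to a continuous family of solutions of eq. (4) for $w$ in a compact interval $J\ni0$, with $F$ and $g$ analytic along the family. Suppose also that the linearisation of eq. (4) in $(\eta,\nu)$ always has kernel spanned by $(\eta',0)$.*

*Take a sufficiently thin rectangle around $J$, symmetric about the real axis. Let $\psi$ map it conformally onto the unit disc, with $\psi(0)=0$ and $\psi'(0)>0$. For distinct $w_i\in J$ and $\zeta_i=\psi(w_i)$,*

$$\Big|\frac1T-\sum_{i=1}^m\frac{1-\zeta_i^2}{\Theta_i}\prod_{j\ne i}\frac{\zeta_j(1-\zeta_i\zeta_j)}{\zeta_j-\zeta_i}\Big|\le C\theta^m,\qquad\theta=\max_J|\psi|<1.\tag{17}$$

The data may come from any part of $J$, so stability is needed only there. How thin the rectangle must be depends on the system.

*Proof.* At fixed $\sigma$, eq. (4) defines an analytic map from $(\eta,\nu,w)\in C^1\times\mathbb R^2$ to $C^0$. Its linearisation in $(\eta,\nu)$ is Fredholm of index one. By the kernel assumption it becomes invertible once a phase condition is imposed. The analytic implicit function theorem shows that $\nu(w)$ is analytic on $J$. It is therefore holomorphic and bounded on every sufficiently thin rectangle.

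The rest is the standard recovery formula for bounded analytic functions [13]. The $\zeta_i$ are real, and we may assume that they are nonzero. Put $f=\nu\circ\psi^{-1}$ and $B(\zeta)=\prod_i(\zeta-\zeta_i)/(1-\zeta_i\zeta)$. For $r$ close to 1,

$$\frac1{2\pi i}\oint_{|\zeta|=r}\frac{B(0)f(\zeta)}{\zeta B(\zeta)}\,d\zeta=f(0)+\sum_i\frac{B(0)f(\zeta_i)}{\zeta_iB'(\zeta_i)}.$$

The right side is the difference in eq. (17). As $r\to1$ we have $|B|\to1$ on the contour, so this difference is at most $|B(0)|\sup|f|\le C\theta^m$ in modulus. ∎

*Optimality* – Equation (11) uses only one number from each orbit, and one might hope to do better with the waveforms. They cannot improve the order. We assume here that $\Delta_0g[\xi]\not\equiv0$. For the scheme of [3], this just says that the output is not constant on the target.

**Theorem 4.** *There are $\delta,c>0$ and a complex neighbourhood $U$ of the curve $(\xi,0)$ with the following property. Take any $m$ induced orbits with $|w_i|,|\sigma_i|\le\delta$, and any $0<\gamma\le1/2$. There is a real analytic function $W$, with $|W|\le1$ on $U$, such that all $m$ orbits also solve the controlled system $\tilde F=(1+\gamma W)F$ at the same settings. The free system $\tilde F(x,0)$ has the same target curve, but its period satisfies*

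$$|\tilde T-T|\ge\gamma\,c^m\prod_{i=1}^m|w_i|.\tag{18}$$

Any estimate based on these orbits errs by at least half this amount for one of the two systems. The exponent $m$ in eq. (15) is therefore optimal, and eq. (13) is optimal up to a constant factor per measurement.

*Proof.* Choose a component, say the first, for which $p=(\Delta_0g[\xi])^{(1)}\not\equiv0$. Let $\phi(x)\in\mathbb R/\mathbb Z$ be the parameter of the point of $\xi$ nearest to $x$. This function is analytic near the orbit, and $\phi(\xi(s))=s$.

By eq. (10), the map $s\mapsto\phi(\eta_i(s))$ is within $O(\delta)$ of the identity on a fixed complex strip. It is thus invertible on a smaller fixed strip. Define $p_i$ by

$$p_i\big(\phi(\eta_i(s))\big)=(\Delta_{\sigma_i}g[\eta_i])^{(1)}(s).$$

Then $v^{(1)}=w_ip_i(\phi(x))$ along the $i$th orbit. The $p_i$ are holomorphic and uniformly bounded on a fixed strip. On the real axis $p_i=p+O(\delta)$, by eq. (10) and because the multiplier of $\Delta_\sigma-\Delta_0$ is $O(|\sigma|k^2)$. For small $\delta$, all $|p_i|$ therefore exceed a fixed positive number on a fixed interval. Set

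$$W(x,v)=\prod_{i=1}^m c_0\,p_i(\phi(x))\,\big[w_ip_i(\phi(x))-v^{(1)}\big],$$

with $c_0>0$ so small that every factor has modulus at most 1 on a fixed neighbourhood $U$.

The $i$th factor vanishes along the $i$th orbit, so all $m$ orbits remain solutions. For $v=0$, the factor $1+\gamma W$ only changes the speed along trajectories. Hence

$$\tilde T=T\int_0^1\frac{ds}{1+\gamma W(\xi(s),0)},\qquad W(\xi(s),0)=c_0^m\prod_iw_i\,p_i(s)^2.$$

The last function does not change sign. Thus $|\tilde T-T|\ge\frac23\gamma T\int_0^1|W(\xi(s),0)|\,ds$, and eq. (18) follows. ∎

The exponent in eq. (16) is optimal too, even if the gain is varied as well. The argument follows the adversary method for scalar root finding [14].

**Corollary.** *Fix $m$. A deterministic procedure starts at $\tau_1=T(1+\epsilon)$ and observes $m$ induced orbits completely. It chooses each setting from the previous observations, with $K_i\in I$ and $\tau_i$ in a sufficiently small fixed window about $T$. For every $\gamma_0>0$ and small $\epsilon$, it errs by at least $c|\epsilon|^{2^{m-1}}$ on some analytic system within distance $\gamma_0$ of $F$ whose period is $T+O(\epsilon)$. Distance is the supremum norm on a fixed complex neighbourhood, and $c$ is independent of $\epsilon$ and of the procedure.*

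*Proof.* The constants in Theorems 1 and 4 and in eq. (14) are uniform for vector fields close to $F$ on a given complex neighbourhood, because the orbit and $L^{-1}$ vary continuously. We apply Theorem 4 $m$ times, first fixing the $m$ successively smaller neighbourhoods and then a sufficiently small $\gamma$.

Let $S_k=\prod_{i\le k}|w_i|$, so that $S_1\ge c|\epsilon|$. After $k$ observations, Theorem 4 supplies two systems whose periods differ by at least $cS_k$. By local uniqueness of the induced orbits, both produce the observations made so far. The procedure therefore chooses the same next delay for both.

That delay misses one of the two periods by at least $cS_k/2$, and we continue with that system. Equation (14) gives $|w_{k+1}|\ge cS_k$, so $S_{k+1}\ge cS_k^2$. Thus $S_m\ge c|\epsilon|^{2^{m-1}}$, and the last application of Theorem 4 gives the error bound. Each change of system alters the period by $O(S_k)=O(\epsilon)$. ∎

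*Analytical examples* – The first example shows that one cannot in general obtain the exact law by summing the series which begins with eq. (1). Take

$$\dot\phi=1+\alpha\,a(\phi)\,v,\qquad\dot y=-y-v,\qquad g=y+a(\phi),\tag{19}$$

with the scalar force $v=K[g(t)-g(t-\tau)]$ and

$$a(\phi)=\frac{\sinh1}{\cosh1-\cos2\pi\phi}=\sum_ke^{-|k|}e^{2\pi ik\phi}.$$

This is a planar analytic system in the coordinates $e^y(\cos2\pi\phi,\sin2\pi\phi)$. The target is $y=0$, with $T=1$. It is attracting, but an independent unstable linear equation can be appended without changing $\Theta$.

**Theorem 5.** *For all $(\alpha,K)$ outside a meagre subset of $\mathbb R^2$, the Taylor series of $\Theta$ in $\tau-T$ for eq. (19) has radius of convergence zero. Moreover, the power 2 of $l!$ in eq. (7) cannot be lowered.*

*Proof.* We use polynomial dependence on parameters, a device known from the theory of divergent normal forms [15]. Equation (4) reads

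$$\nu\phi'=1+\alpha w\,a(\phi)\Delta_\sigma g,\qquad\nu y'=-y-w\Delta_\sigma g.$$

The proof of Theorem 1 applies unchanged with $\alpha w$ and $w$ as two independent small parameters. Hence $\nu$ is a smooth function of $(\alpha K\sigma,K\sigma,\sigma)$. In its Taylor series $\sum_lP_l(\alpha,K)\sigma^l$, each $P_l$ is therefore a polynomial of degree at most $l$ in each variable. We bound one of its coefficients from below.

Integrating the phase equation gives $\nu=1+\alpha\int_0^1a(\phi)v\,ds$. At $\alpha=0$ we have $\nu=1$ and $\phi=s$, and the Fourier coefficients obey

$$(1+2\pi ik)y_k=-v_k,\qquad v_k=KE_k(y_k+e^{-|k|}),\qquad E_k=1-e^{-2\pi ik\sigma}.$$

It follows that

$$\partial_\alpha\nu\big|_{\alpha=0}=\sum_ke^{-2|k|}\frac{KE_k}{1+KE_k/(1+2\pi ik)}.\tag{20}$$

Fix an even integer $q\ge10$. Let $j$ be odd, and put $l=qj$ and $n=l-j+1$, so that $l$ and $n$ are even. Expand eq. (20) in $K$ and then in $\sigma$. The coefficient of $\alpha K^j$ in $P_l$ has modulus

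$$2s_{jl}\,\Big|\sum_{k\ge1}e^{-2k}(2\pi k)^n\operatorname{Re}\Big(1+\frac1{2\pi ik}\Big)^{1-j}\Big|,\tag{21}$$

where $s_{jl}$ is the coefficient of $z^l$ in $(e^z-1)^j$. Taking $z^q/q!$ from every factor shows that $s_{jl}\ge(q!)^{-j}\ge q^{-l}$.

For $k\ge j$, the complex power in eq. (21) has argument at most $1/(2\pi)$ in absolute value and modulus at least $e^{-1/(8\pi^2)}$. Its real part exceeds $1/2$. These terms are thus positive, and the one with $k=l$ is at least $\frac12e^{-2l}(2\pi l)^n$.

The terms with $k<j$ have total modulus at most $(2\pi j)^n$. The ratio of these two bounds is at least $\frac12(e^{-2}q^{1-1/q})^l$, which tends to infinity because $10^{0.9}>e^2$. For large odd $j$, expression (21) is therefore at least

$$c^l\,l^{(1-1/q)l}.\tag{22}$$

For rational $\vartheta<1$ and integer $N\ge1$, consider the closed set of parameters at which $|P_l|\le N^ll^{\vartheta l}$ for all $l\ge1$. A polynomial of degree at most $l$ in each variable has coefficients bounded by $C^l$ times its maximum on a given rectangle. This follows from the Chebyshev–Bernstein growth bound and Cauchy's estimate. If our closed set contained a rectangle, we would contradict eq. (22) for $1-1/q>\vartheta$. Each of these countably many sets is thus nowhere dense.

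Outside their union, $\limsup_l\ln|P_l|/(l\ln l)\ge1$. The series in $\sigma$ diverges there. A bound (7) with $(l!)^{1+\vartheta}$, $0\le\vartheta<1$, would give $|P_l|\le C^ll^{\vartheta l}$ and is also excluded.

Finally, $h_0=\alpha\int_0^1aa'\,ds=0$, so eq. (8) gives $\sigma=\epsilon+O(\epsilon^2)$. If the series of $\Theta$ in $\epsilon$ converged, so would that of $\sigma=(1+\epsilon)/\Theta-1$ and its inverse. The series of $\nu$ in $\sigma$ would then converge, a contradiction. ∎

Measuring time in units of $\tau$ turns eq. (19) into an analytic equation with unit delay and parameter $\tau$. The period of such an equation therefore need not depend analytically on a parameter. Mallet-Paret and Nussbaum list the parameter dependence of periodic solutions of analytic delay equations among their open problems [16].

The second example shows that a fixed lag can reveal the period of an orbit which the controller cannot stabilise. Take the subcritical Hopf model of [10] with a real gain,

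$$\dot z=\Big[2\pi i+\tfrac12(\lambda+2\pi i)(|z|^2-1)\Big]z-K\,[z(t)-z(t-\tau)],\qquad\lambda>0.$$

The target is $|z|=1$, with $T=1$. When $\tau$ is a multiple of $T$, radial perturbations have exponents satisfying $\Lambda=\lambda-K(1-e^{-\Lambda\tau})$. This equation has a positive root for every real $K$, so control always fails.

Now fix $\sigma=1/4$ and let $K=\beta\lambda$ with $1\le\beta\le2$. The induced orbits are $z=re^{2\pi i\nu t}$, with

$$r^2=1+2\beta,\qquad\nu=1+K\Big(\frac1\lambda-\frac1{2\pi}\Big),\qquad\tau=\frac5{4\nu}.\tag{23}$$

A relative perturbation $u$ obeys $\dot u=(\lambda+2\pi i)r^2\operatorname{Re}u+iK[u(t)-u(t-\tau)]$. After one factor $\Lambda$ is removed for the phase mode, its characteristic equation is

$$\Lambda(1+K^2\tau^2\chi^2)=\lambda r^2(1-2\pi\beta\tau\chi),\qquad\chi=\frac{1-e^{-\Lambda\tau}}{\Lambda\tau}.$$

Let $\lambda$ be small, and suppose that $\operatorname{Re}\Lambda\ge0$. Then $|\chi|\le1$, so $\Lambda=O(\lambda)$ and $\chi=1+O(\lambda)$. This gives $\Lambda=\lambda r^2(1-2\pi\beta\tau)+O(\lambda^2)$. Since $2\pi\beta\tau\ge5\pi/4$, the real part is negative, a contradiction.

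The orbits (23) are therefore stable. Their frequency is linear in $w=K/4$, so eq. (11) returns the exact period from two of them. The delays used miss $T$ by more than a third.

*Conclusion* – The first-order relation (1) is the leading term of the exact law (6). Extrapolation in the observable $w=K(\tau/\Theta-1)$ gains one order of accuracy per measurement at a single delay, and it doubles the order per measurement if the delay is retuned. No other use of the induced orbits improves these orders. At a fixed lag the reconstruction converges without the delay approaching the period, although the expansion in the mismatch can diverge.

These results assume analytic equations and exact stationary data, and the lower bounds do not cover methods which use transients. At a common delay and fixed gains, the weights in eq. (11) have finite limits as $\epsilon\to0$. They can grow rapidly with $m$, however, so noise will limit the useful number of points. We have not decided whether the factor $m!$ in eq. (15) can be removed.
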